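\documentclass[11pt,a4paper]{article}
\usepackage{parskip}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\begin{document}
\title{On multipliers of fixed points of iterated polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{Keywords: periodic point, multiplier, Chebyshev polynomial, extremal problem.

AMS classification numbers: 37F10, 30C10, 30D05.}}

\begin{abstract}
Bergweiler conjectured that, for $n\ge2$, the $n$th iterate of a polynomial of degree $d\ge2$ has a fixed point with multiplier of modulus at least $d^n$. We show that this is false whenever $d$ and $n$ are both odd. If one of them is even and $n$ is large in terms of $d$, the conjecture is true and $z^d$ is the only extremal polynomial up to conjugacy. In the odd case we find the asymptotics of the best bound.
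\end{abstract}

\section{Introduction}

Let $p$ be a complex polynomial of degree $d\ge2$ and let $p^n$ be its $n$th iterate. The multiplier of a fixed point $\xi\in\mathbb C$ of $p^n$ is the number $(p^n)'(\xi)$. We put
$$
M_n(p)=\max\{|(p^n)'(\xi)|:\ p^n(\xi)=\xi\},\qquad M(d,n)=\inf_{\deg p=d}M_n(p).
$$
The quantity $M_n(p)$ does not change under affine conjugation, and $M_n(z^d)=d^n$. For $n=1$ the monomial is far from extremal, since $M_1(z+z^d)=1$. For $n\ge2$, Bergweiler \cite[Conjecture~C]{B} conjectured that the answer to the following question is positive (see also \cite{BL}).

\medskip
{\bf Problem.} {\it Is it true that $M(d,n)=d^n$ for all $d\ge2$ and $n\ge2$?}
\medskip

The problem comes from the theory of normal families. Ess\'en and Wu \cite{EW} proved that a family of holomorphic functions is normal if their $n$th iterates, $n\ge2$, have no repelling fixed points. Bargmann and Bergweiler \cite{BB} showed that multipliers of modulus up to some constant $K_n>1$ may be allowed. In \cite{B} it is shown that any constant less than $\inf_dM(d,n)$ will do, and that $M(d,2)\ge4$ for all $d$. Evidence for the conjecture is given by a theorem of Eremenko and Levin \cite{EL}: if $p$ is not conjugate to $z^d$, then $M_n(p)>d^n$ for some $n$ depending on $p$.

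The answer depends on parity. Denote by $T_d$ the Chebyshev polynomial, $T_d(\cos\vartheta)=\cos d\vartheta$.

\begin{theorem}\label{false}
Let $d\ge3$ and $n\ge3$ be odd, and let
$$
p=-aT_d,\qquad a=\Big(1-\frac1{2d^{2n}}\Big)^{1/2}.
$$
Then
$$
M_n(p)=a^nd^n<d^n-\frac{n}{5d^n}.
$$
In particular, Bergweiler's conjecture fails for every such pair $(d,n)$.
\end{theorem}

The reason is the Bernstein--Szeg\H o inequality $(1-x^2)p'(x)^2\le d^2(1-p(x)^2)$, valid for real polynomials of degree $d$ that map $[-1,1]$ into itself. It bounds by $d^n$ the multiplier of every fixed point of $p^n$ in $(-1,1)$. For $\pm T_d$ a larger multiplier can occur only at an endpoint. If $d$ and $n$ are odd, the $n$th iterate of $-T_d$ interchanges the endpoints, and all its fixed points are interior.

For long periods there are no other exceptional pairs.

\begin{theorem}\label{true}
For every $d\ge2$ there is a number $n_0(d)$ with the following property. If $n\ge n_0(d)$, the product $dn$ is even, and $p$ is a polynomial of degree $d$ not conjugate to $z^d$, then $M_n(p)>d^n$. In particular, $M(d,n)=d^n$ for these $d$ and $n$.
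\end{theorem}

Thus the period in the Eremenko--Levin theorem can be prescribed in advance: every sufficiently large even number serves for all polynomials of a given degree.

In the odd case, the correction term in Theorem~\ref{false} has the right order in $n$. To state the precise result, let $d$ be odd and put, for $1\le k\le d-1$,
$$
c_k=\cos\frac{k\pi}d,\qquad \varphi_k(x)=\frac{1-c_kx}{d^2(x-c_k)^2},\qquad
j_k=\begin{cases}k,&k\text{ odd},\\ d-k,&k\text{ even}.\end{cases}
$$
Write $\langle f\rangle_{\mathcal O}$ for the mean value of a function $f$ over a cycle $\mathcal O$, and define
$$
\Phi=\pi^2\sum_{k=1}^{d-1}j_k^2\varphi_k,\qquad \kappa_d=\inf_{\mathcal O}\,\langle\Phi\rangle_{\mathcal O},
$$
where the infimum is taken over the cycles of $-T_d$ in $(-1,1)$.

\begin{theorem}\label{asymp}
Let $d\ge3$ be odd. As $n\to\infty$ through odd values,
$$
M(d,n)=d^n-(\kappa_d+o(1))\,\frac n{d^n}.
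$$
Moreover, $\pi^2(1-d^{-2})\le\kappa_d\le\pi^2(1-d^{-2})(d-2)^2$. In particular, $\kappa_3=8\pi^2/9$.
\end{theorem}

The proof of Theorem~\ref{false} is elementary. For the other two theorems we use, besides the basic facts of iteration theory \cite{Mil}, the following result of Zdunik \cite[Proposition~4]{Z}, in the form given by Huguin \cite[Section~2]{H}. If a rational map of degree $d\ge2$ is not a power, Chebyshev or Latt\`es map, then it has infinitely many cycles whose characteristic exponent exceeds the Lyapunov exponent of the measure of maximal entropy. For a polynomial this Lyapunov exponent is at least $\log d$ \cite{P}. Hence
\begin{quote}
(Z) {\it a polynomial $p$ of degree $d$ that is not conjugate to $z^d$ or $\pm T_d$ has infinitely many cycles $\mathcal O$ with $\langle\log|p'|\rangle_{\mathcal O}>\log d$.}
\end{quote}

\section{Proofs of the main results}

Throughout, $d$ is fixed and $D=d^n$. Positive constants $C$, $c$, and those implied by $O(\cdot)$, do not depend on $p$ or $n$. An {\it $n$-orbit} of $p$ is a sequence $(x_i)$, indexed modulo $n$, with $p(x_i)=x_{i+1}$. Its multiplier is $\lambda=\prod_ip'(x_i)$. When we consider a sequence of pairs $(p,n)$ we omit the index. Convergence of polynomials means convergence of the coefficients.

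\medskip
{\bf Proof of Theorem~\ref{false}.} Consider the family $p=-aT_d$, where $a=\sqrt{1-\sigma}$ and $0\le\sigma\le1/(2D^2)$. It satisfies $(1-x^2)p'^2=d^2(a^2-p^2)$. An $n$-orbit in $[-1,1]$ lies in $[-a,a]$. It avoids $\pm1$ even for $a=1$, because $n$ is odd and $-T_d(\pm1)=\mp1$. Its multiplier satisfies
\begin{equation}\label{prod}
\lambda^2=D^2\prod_{i=1}^n\Big(1-\frac\sigma{1-x_i^2}\Big).
\end{equation}
Each factor belongs to $[0,a^2]$. Hence $|\lambda|\le a^nD$, with equality at the fixed point $0$. We have to show that all fixed points of $p^n$ lie in $[-1,1]$.

First we prove that those which lie there are repelling. We have $xp(x)<0$ for $\cos\frac\pi{2d}<|x|\le1$. Since $n$ is odd, the signs of the $x_i$ cannot alternate all the way round the orbit. So after renumbering we may assume that
$$
1-x_n^2\ge\sin^2\frac\pi{2d}\ge d^{-2}.
$$
The inequality $|\sin d\vartheta|\le d|\sin\vartheta|$ gives $1-p(x)^2\le\sigma+d^2(1-x^2)$ on $[-1,1]$. Therefore the numbers $y_i=1-x_i^2+\sigma/(d^2-1)$ satisfy $y_{i+1}\le d^2y_i$, and so $y_i\ge d^{2(i-1)}D^{-2}$ for $1\le i\le n$. As $\sigma/(d^2-1)\le1/(16D^2)$, we obtain
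$$
\sum_{i=1}^n\frac\sigma{1-x_i^2}\le\frac12\cdot\frac{16}{15}\sum_{i\ge1}d^{-2(i-1)}\le\frac35 .
$$
By (\ref{prod}), $\lambda^2\ge2D^2/5>1$.

Now consider the set of those $\sigma\in[0,1/(2D^2)]$ for which all $D$ zeros of $p^n(x)-x$ lie in $[-1,1]$. It contains $0$, since $-T_D(x)-x$ has alternating signs at the $D+1$ points $\cos(j\pi/D)$. It is closed by continuity of the zeros. It is relatively open, because the polynomial is real and, as we have just seen, its zeros in $[-1,1]$ are simple and interior. Hence it is the whole interval. Finally, for $\sigma=1/(2D^2)$ we have $a^n\le\exp(-n/(4D^2))<1-n/(5D^2)$. This proves Theorem~\ref{false}.

\medskip
The proof of Theorem~\ref{true} is based on four lemmas. Every polynomial of degree $d$ is conjugate to one of the form
\begin{equation}\label{monic}
p(z)=z^d+a_{d-2}z^{d-2}+\dots+a_0 .
\end{equation}

\begin{lemma}\label{bounded}
There are $\rho_0$ and $n_1$, depending only on $d$, such that every polynomial (\ref{monic}) with $M_n(p)\le d^n$ for some $n\ge n_1$ satisfies
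$$
\rho:=\max_k|a_k|^{1/(d-k)}\le\rho_0 .
$$
\end{lemma}

{\bf Proof.} If all critical values of $p$ vanish, then $p$ has only one distinct zero, so $p=z^d$. The polynomials with $\rho=1$ form a compact set. Passing to $\rho^{-d}p(\rho z)$, we find $\gamma=\gamma(d)>0$ such that $|p(w_0)|\ge\gamma\rho^d$ for some critical point $w_0$. We assume that $\rho\ge\max(1,8/\gamma)$ and $M_n(p)\le D$, and show that $n$ is bounded.

For $|z|\ge4\rho$ we have $p'(z)\ne0$ and $|p(z)|\ge|z|^d/2\ge2|z|$. Thus all critical points and all periodic points lie in $|z|<4\rho$. Put $Q(z)=p^n(z)-z$. Since $|p(w_0)|\ge8\rho$ and $|p(z)/2|\ge|z/2|^d$ for $|z|\ge4\rho$, we have
\begin{equation}\label{escape}
|Q(w_0)|\ge(4\rho)^{D/d}.
\end{equation}
Let $z_1,\dots,z_D$ be the zeros of $Q$, listed with multiplicity. At every critical point $w$ of $p$,
$$
-1=Q'(w)=\sum_j\prod_{i\ne j}(w-z_i).
$$
So there is an index $j(w)$ such that
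\begin{equation}\label{drop}
\prod_{i\ne j(w)}|w-z_i|\ge1/D .
\end{equation}

A multiple zero of $Q$ has multiplier $1$, so $p$ is locally conformal there and preserves its multiplicity. Hence $p$ induces a permutation of the indices whose cycles have length at most $n$. Remove the cycles containing the indices $j(w)$, and call the remaining set $I$. At most $n(d-1)$ indices are removed. Since $I$ is invariant,
$$
\prod_{i\in I}|p'(z_i)|^n=\prod_{i\in I}|(p^n)'(z_i)|\le d^{n|I|},
\qquad\text{that is,}\qquad
\prod_w\prod_{i\in I}|w-z_i|\le1,
$$
where $w$ runs over the $d-1$ critical points, counted with multiplicity. Each removed factor $|w-z_i|$ is at most $8\rho$. Using (\ref{escape}) for $w_0$ and (\ref{drop}) for the other critical points, we get
$$
(4\rho)^{D/d}\le D^{d}(8\rho)^{nd^2}\le(4\rho)^{3nd^2}.
$$
Thus $d^{n-1}\le3nd^2$, which bounds $n$. This proves Lemma~\ref{bounded}.

\medskip
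The next lemma is the usual construction of periodic orbits along a homoclinic orbit (see \cite{H}, \cite{JX}), with the polynomial allowed to vary.

\begin{lemma}\label{homo}
Let $p\to p_*$, where all polynomials have degree $d$, and let $n\to\infty$. Let $\mathcal O$ be a repelling cycle of $p_*$ that meets no forward orbit of a critical point. Then there are a compact set $K\supset\mathcal O$ free of critical points of $p_*$ and, for large $n$, $n$-orbits $(x_i)$ of $p$ in $K$ such that
$$
\frac1n\sum_if(x_i)\to\langle f\rangle_{\mathcal O}\qquad\text{for every }f\in C(K).
$$
\end{lemma}

{\bf Proof.} Let $\xi\in\mathcal O$ have period $m$. Choose a closed disk $B$ centered at $\xi$ on which the branch $g$ of $p_*^{-m}$ fixing $\xi$ is holomorphic and satisfies $|g'|<\tau<1$. Since $\xi$ belongs to the Julia set, there is $N$ such that, for every $l\ge N$, the point $\xi$ has a preimage under $p_*^l$ in the interior of $B$. This preimage is not critical for $p_*^l$. Hence, on a smaller closed disk $B_0$ centered at $\xi$, there are branches $h_l$ of $p_*^{-l}$, $N\le l<N+m$, with values in the interior of $B$.

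All these branches persist for $p$ near $p_*$, and we keep the same names for them. The new $g$ maps $B$ into itself, $|g'|\le\tau$, and its fixed point $\xi_p$ tends to $\xi$. Write $n=\nu m+l$ with $N\le l<N+m$. For large $n$ the map $g^\nu\circ h_l$ sends $B_0$ into itself, so it has a fixed point $x_0$. Then $p^n(x_0)=x_0$ and
$$
|x_{jm}-\xi_p|\le\tau^{\nu-j}\operatorname{diam}B,\qquad 0\le j\le\nu .
$$
This gives the convergence of the means. The orbit is contained in the sets $p^t(g(B))$, $0\le t<m$, and $p^t(h_l(B_0))$, $0\le t<l$. For $p=p_*$ these sets are compact and contain no critical points, so we can take for $K$ a small closed neighborhood of their union over all $t$ and $l$. This proves Lemma~\ref{homo}.

\begin{lemma}\label{power}
Let $p\ne z^d$ be of the form (\ref{monic}), and let $p\to z^d$ and $n\to\infty$. Then $M_n(p)>d^n$ from some point on.
\end{lemma}

{\bf Proof.} Put $\alpha=\max|a_k|>0$ and $A(z)=\log(p(z)/z^d)$ for $1/2\le|z|\le2$. Then $A=O(\alpha)$ and
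$$
\frac{zA'(z)}d=\psi(z)+O(\alpha^2),\qquad \psi(z)=-\frac1d\sum_{j=2}^dj\,a_{d-j}z^{-j}.
$$
Let $\zeta^{D-1}=1$ and $\zeta_i=\zeta^{d^i}$, $i$ modulo $n$. For small $\alpha$ the map
$$
(u_i)\mapsto\Big(\frac{u_{i+1}-A(\zeta_ie^{u_i})}d\Big)
$$
is a contraction of the polydisk $\max|u_i|\le1/2$, and its fixed point satisfies $u_i=O(\alpha)$. The points $x_i=\zeta_ie^{u_i}$ form an $n$-orbit of $p$. Its multiplier is $\lambda=\prod x_ip'(x_i)/p(x_i)=\prod(d+x_iA'(x_i))$, whence
\begin{equation}\label{first}
\log\frac{|\lambda|}D=\sum_{i=0}^{n-1}\operatorname{Re}\psi(\zeta_i)+O(n\alpha^2).
\end{equation}

To choose $\zeta$, consider the function
$$
S(\omega)=\operatorname{Re}\big(\psi(\omega)+\psi(\omega^d)+\psi(\omega^{d^2})\big)
$$
on the roots of unity of order dividing $d^3-1$. Its frequencies $\pm jd^t$, $2\le j\le d$, $0\le t\le2$, are nonzero and distinct modulo $d^3-1$. Indeed, in base $d$ the residues of $jd^t$ are distinct numbers with one nonzero digit, while those of $-jd^t$ have at least two. So $S$ has mean zero and does not vanish identically. Thus $\max S$ is a positive, continuous and positively homogeneous function of $(a_k)\ne0$, and $S(\omega)\ge c\alpha$ for some $\omega$.

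Take for $\zeta$ a root of $\zeta^{D-1}=1$ nearest to this $\omega$. Then $|\zeta_i-\omega^{d^i}|\le\pi d^i/(D-1)$, and the sum of these bounds over $0\le i<n$ is at most $\pi$. By (\ref{first}),
$$
\log\frac{|\lambda|}D\ge\alpha\Big(\frac{cn}3-C-Cn\alpha\Big),
$$
which is positive for small $\alpha$ and large $n$. This proves Lemma~\ref{power}.

\begin{lemma}\label{limit}
Consider a sequence of pairs $(p,n)$ such that $n\to\infty$, $p$ has degree $d$ and is not conjugate to $z^d$, and $M_n(p)\le d^n$. Then $d$ is odd. Moreover, after passing to a subsequence and conjugating, $n$ is odd, $p\to-T_d$ and $p(\pm1)=\mp1$.
\end{lemma}

{\bf Proof.} By Lemma~\ref{bounded}, we may assume that $p$ has the form (\ref{monic}) and $p\to p_*$. Suppose that $p_*$ is not conjugate to $z^d$ or $\pm T_d$. Each critical orbit meets at most one cycle. Hence (Z) provides a cycle $\mathcal O$ that meets no critical orbit and has $\langle\log|p_*'|\rangle_{\mathcal O}>\log d$. Apply Lemma~\ref{homo} with $f=\log|p_*'|$. Since $p'/p_*'\to1$ uniformly on $K$, we get $M_n(p)>d^n$ for large $n$, a contradiction.

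If $p_*$ is conjugate to $z^d$, then $p_*=z^d$, and this is excluded by Lemma~\ref{power}. So after a conjugation $p_*=\pm T_d$, and $|p_*'(\pm1)|=d^2$. If $p_*$ fixes $1$ or $-1$, then the nearby fixed point of $p$ gives $M_n(p)\ge(d^2-o(1))^n>d^n$. Therefore $d$ is odd and $p_*=-T_d$. The cycle $\{1,-1\}$ of $-T_d$ has multiplier $d^4$, so the same argument excludes large even $n$. Conjugating by affine maps that tend to the identity, we move the nearby cycle of $p$ to $\{1,-1\}$. This proves Lemma~\ref{limit}.

\medskip
{\bf Proof of Theorem~\ref{true}.} If no $n_0(d)$ existed, there would be a sequence as in Lemma~\ref{limit} with all products $dn$ even. The lemma shows that this is impossible.

\medskip
For Theorem~\ref{asymp} we need to study polynomials near $P=-T_d$. From now on $d$ and $n=2r+1$ are odd, $p\to P$, and $p(\pm1)=\mp1$. In particular, no $n$-orbit of $p$ contains $\pm1$.

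The critical points of $P$ are the $c_k$, with critical values $s_k=(-1)^{k+1}$. Note that $s_kc_k=\cos(j_k\pi/d)$. The equation $(1-x^2)P''-xP'+d^2P=0$ gives $P''(c_k)=-d^2s_k/(1-c_k^2)$. Let $\tilde c_k$ be the critical point of $p$ near $c_k$, and write
$$
p(\tilde c_k)=s_k(1-\varepsilon_k),\qquad \varepsilon=\max_k|\varepsilon_k| .
$$
We introduce the polynomials
$$
U=\frac{P'}d,\qquad V=\frac{1-p^2}{1-x^2},\qquad \ell_k=\frac{(1-x^2)P'}{d^2(x-c_k)},
$$
where $p^2$ in the definition of $V$ is the ordinary square. For $p=P$ we have $V=U^2$. Put $R=p'^2/(d^2V)$. Since $V(x_i)=(1-x_{i+1}^2)/(1-x_i^2)$, the multiplier of any $n$-orbit satisfies
\begin{equation}\label{R}
\lambda^2=D^2\prod_iR(x_i).
\end{equation}

\begin{lemma}\label{variation}
We have $p=P+\sum_k\varepsilon_k\ell_k+O(\varepsilon^2)$. Uniformly on bounded sets, $V=U^2+O(\varepsilon)$ and
\begin{equation}\label{var}
R=1-\frac{2U^2\sum_k\varepsilon_k\varphi_k+O(\varepsilon^2)}{V}.
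\end{equation}
\end{lemma}

{\bf Proof.} Let $q=p-P$, and let $\|q\|$ be the largest modulus of its coefficients. Since $\tilde c_k-c_k=O(\|q\|)$, we have
\begin{equation}\label{values}
q(\pm1)=0,\qquad q(c_k)=-s_k\varepsilon_k+O(\|q\|^2).
\end{equation}
The polynomial $\ell_k$ has degree $d$, equals $-s_k$ at $c_k$, and vanishes at $\pm1$ and at the other $c_j$. By Lagrange interpolation, $q=\sum\varepsilon_k\ell_k+O(\|q\|^2)$. Hence $\|q\|=O(\varepsilon)$, and the first two assertions follow. Next,
$$
\frac{p'^2}{d^2}-V=2\Big(\frac{P'q'}{d^2}+\frac{Pq}{1-x^2}\Big)+O(\varepsilon^2).
$$
Using $((1-x^2)P')'=-xP'-d^2P$, we compute
$$
\frac{P'\ell_k'}{d^2}+\frac{P\ell_k}{1-x^2}=-\frac{P'^2\,\big(x(x-c_k)+1-x^2\big)}{d^4(x-c_k)^2}=-U^2\varphi_k .
$$
This gives (\ref{var}) and proves Lemma~\ref{variation}.

\medskip
The size of the $\varepsilon_k$ is restricted by orbits that pass close to a critical point and then follow the cycle $\{1,-1\}$. Denote the multiplier of this cycle by $\mu$. By Lemma~\ref{variation}, $\mu=d^4+O(\varepsilon)$, so
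\begin{equation}\label{b}
b:=d^2\mu^r/D^2=\exp(O(n\varepsilon)).
\end{equation}

\begin{lemma}\label{special}
Let $n\to\infty$ and fix $k$. Suppose that $x$ is a fixed point of $p^n$ such that
$$
x\to c_k,\qquad p(x)=s_k\Big(1-\frac t{2\mu^r}\Big),\qquad t\to t_0\in\mathbb C .
$$
Then $t_0=u^2$ for a real number $u\ge j_k\pi/d$, and the multiplier of $x$ satisfies
\begin{equation}\label{sp}
\frac{\lambda^2}{D^2}=(1+o(1))\,b\;\frac{t-2\mu^r\varepsilon_k}{u^2}.
\end{equation}
Fixed points of this kind with $u=j_k\pi/d$ exist for all large $n$.
\end{lemma}

{\bf Proof.} Write $s=s_k$. Let $L_p$ be the Poincar\'e function of $p\circ p$ at the repelling fixed point $s$. It is the entire function with $L_p(\mu t)=p(p(L_p(t)))$ and $L_p(t)=s(1-t/2+O(t^2))$. It depends continuously on $p$, and $L_P(t)=s\cos\sqrt t$. Therefore, locally uniformly in $\mathbb C$,
$$
E(t):=p^{2r}\Big(s\Big(1-\frac t{2\mu^r}\Big)\Big)=L_p\big(t+O(\mu^{-r})\big)\to s\cos\sqrt t .
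$$
For our fixed point $x=E(t)$, so $\cos\sqrt{t_0}=sc_k=\cos(j_k\pi/d)$. Hence $t_0=u^2$ with $u\ge j_k\pi/d$ and $\sin^2u=1-c_k^2$. The convergence of $E'$ gives
$$
(p^{2r})'(p(x))=(1+o(1))\,\mu^r\,\frac{\sin u}u .
$$
By Taylor's formula at $\tilde c_k$,
$$
p'(x)^2=(2P''(c_k)+o(1))\big(p(x)-p(\tilde c_k)\big)=(1+o(1))\,\frac{d^2(t-2\mu^r\varepsilon_k)}{\mu^r\sin^2u}.
$$
The last two formulas yield (\ref{sp}).

Now let $u=j_k\pi/d$. The function $s\cos\sqrt t$ takes the value $c_k$ at $t=u^2$ with nonzero derivative. So, on a fixed disk centered at $c_k$, the functions $E$ have inverse branches $\tau$ that converge uniformly, and $\tau(c_k)\to u^2$. On this disk
$$
p(x)-s\Big(1-\frac{\tau(x)}{2\mu^r}\Big)\to P(x)-s .
$$
By Hurwitz's theorem, the left-hand side has a zero $x\to c_k$. It satisfies $p^n(x)=E(\tau(x))=x$. This proves Lemma~\ref{special}.

\medskip
{\bf Proof of Theorem~\ref{asymp}.}

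I) {\it The lower bound for $M(d,n)$.} By Theorem~\ref{false}, we can choose polynomials $p$ with $M_n(p)<D$ and $M_n(p)\le M(d,n)+D^{-2}$. It suffices to prove the bound along some subsequence of any given sequence of odd $n$. By Lemma~\ref{limit}, we may therefore assume that $p\to P$ and $p(\pm1)=\mp1$.

Apply (\ref{sp}) with $u=j_k\pi/d$. Since $|\lambda|\le D$, for every $k$ we obtain
\begin{equation}\label{disc}
|b|\,\big|u^2+o(1)-2bD^2d^{-2}\varepsilon_k\big|\le(1+o(1))u^2 .
\end{equation}
Together with (\ref{b}), this gives $\varepsilon D^2\le C(|b|^{-1}+|b|^{-2})\le Ce^{Cn\varepsilon}$. As $\varepsilon\to0$, we have $e^{Cn\varepsilon}\le D$ for large $n$. Hence $\varepsilon\le C/D$, so $n\varepsilon\to0$ and $b\to1$. Returning to (\ref{disc}), we find
\begin{equation}\label{eps}
|\varepsilon_k|\le(\pi^2j_k^2+o(1))D^{-2}.
\end{equation}

Let $\mathcal O$ be a cycle of $P$ in $(-1,1)$. It is repelling and meets no critical orbit. Take the $n$-orbits $(x_i)$ given by Lemma~\ref{homo}. On the set $K$ of that lemma, $|U|$ is bounded away from zero. By (\ref{R}), (\ref{var}) and (\ref{eps}),
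$$
\log\frac{|\lambda|}D=-\operatorname{Re}\sum_{i,k}\varepsilon_k\varphi_k(x_i)+O(n\varepsilon^2)
=-n\sum_k\langle\varphi_k\rangle_{\mathcal O}\operatorname{Re}\varepsilon_k+o(nD^{-2}).
$$
The numbers $\langle\varphi_k\rangle_{\mathcal O}$ are positive, so (\ref{eps}) gives
$$
M_n(p)\ge|\lambda|\ge D-(\langle\Phi\rangle_{\mathcal O}+o(1))\,n/D .
$$
Since $\mathcal O$ is arbitrary, the lower bound follows.

\medskip
II) {\it The upper bound for $M(d,n)$.} Fix $0<\theta<1$ and put
$$
p=P+\theta\pi^2D^{-2}\sum_kj_k^2\ell_k .
$$
Then $p(\pm1)=\mp1$. By (\ref{values}), $\varepsilon_k=\theta\pi^2j_k^2D^{-2}+O(D^{-4})$, and so $b\to1$. Let $(x_i)$ be an $n$-orbit with $|\lambda|=M_n(p)$. Since $p\to P$, the points $x_i$ are uniformly bounded. We claim that
\begin{equation}\label{claim}
|\lambda|\le D-(\theta\kappa_d-o(1))\,n/D .
\end{equation}
Put $\delta=\min_i|1-x_i^2|^{1/2}>0$. Passing to subsequences, it is enough to consider two cases.

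Suppose first that $D\delta$ is bounded. Number the orbit so that the minimum is attained at $x_1$. Along a subsequence, $x_1\to s\in\{1,-1\}$ and $x_0$ tends to a preimage of $s$ under $P$. This preimage is not $-s$, for otherwise
$$
\frac{|1-x_1^2|}{|1-x_0^2|}=|V(x_0)|\to d^2>1,
$$
contrary to the choice of $x_1$. Thus $x_0\to c_k$ for some $k$ with $s_k=s$. Also $x_1=s(1-t/(2\mu^r))$ with $t$ bounded. Along a further subsequence Lemma~\ref{special} applies and gives
$$
\frac{\lambda^2}{D^2}\to1-2\theta\Big(\frac{j_k\pi}{du}\Big)^2\in[1-2\theta,1).
$$
This limit has modulus less than $1$, which is stronger than (\ref{claim}).

Suppose now that $D\delta\to\infty$. Write $x_i=\cos\vartheta_i$, where the $\vartheta_i$ are bounded complex numbers. For $\alpha=\vartheta_{i+1}$ and $\beta=d\vartheta_i+\pi$ we have $\cos\alpha-\cos\beta=O(D^{-2})$, that is,
$$
\sin\frac{\alpha+\beta}2\,\sin\frac{\alpha-\beta}2=O(D^{-2}).
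$$
The number $\sin\alpha$ is a linear combination of these two sines with bounded coefficients, and $|\sin\alpha|\ge\delta$. Hence one of the two sines is $O(D^{-2}/\delta)=o(1/D)$. So, with suitable signs and integers $m_i$,
$$
\vartheta_{i+1}=\pm(d\vartheta_i+\pi)+2\pi m_i+\eta_i,\qquad \max_i|\eta_i|=o(1/D).
$$
Since $d>1$, the same cyclic system without the terms $\eta_i$ has a unique solution $(\vartheta_i^*)$. This solution is real, and $\max|\vartheta_i-\vartheta_i^*|\le\max|\eta_i|/(d-1)$. The points $x_i^*=\cos\vartheta_i^*$ form an $n$-orbit of $P$. It lies in $(-1,1)$ because $n$ is odd, and $x_i-x_i^*=o(1/D)$.

The following estimates are uniform in $i$. We have $|V(x_i)|=|1-x_{i+1}^2|/|1-x_i^2|\ge c\delta^2$ and $V=U^2+O(D^{-2})$. Hence $D|U(x_i)|\to\infty$ and
$$
V(x_i)=(1+o(1))U(x_i)^2=(1+o(1))U(x_i^*)^2 .
$$
The polynomial $U^2\Phi$ is strictly positive on $[-1,1]$. Therefore (\ref{var}) gives
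$$
R(x_i)=1-(2\theta+o(1))D^{-2}\Phi(x_i^*),\qquad D^{-2}\Phi(x_i^*)\to0 .
$$
All the numbers $\Phi(x_i^*)$ are positive, so by (\ref{R})
$$
\log\frac{|\lambda|}D=-(\theta+o(1))D^{-2}\sum_i\Phi(x_i^*)\le-(\theta\kappa_d-o(1))\,nD^{-2}.
$$
Thus (\ref{claim}) holds in both cases. Letting $\theta\to1$, we obtain the upper bound.

\medskip
III) {\it The estimates for $\kappa_d$.} Put $x=\cos\vartheta$ in the identity
$$
\sum_{k=0}^{2d-1}\frac1{\sin^2\frac12(\vartheta-k\pi/d)}=\frac{4d^2}{\sin^2d\vartheta}.
$$
For $1\le k\le d-1$, the terms with indices $k$ and $2d-k$ add up to $4d^2\varphi_k(x)$. The two remaining terms add up to $4/(1-x^2)$. Hence
$$
\sum_{k=1}^{d-1}\varphi_k(x)=\frac1{1-P(x)^2}-\frac1{d^2(1-x^2)} .
$$
The mean of this function over a cycle $\mathcal O\subset(-1,1)$ of $P$ equals
$$
(1-d^{-2})\Big\langle\frac1{1-x^2}\Big\rangle_{\mathcal O}\ge1-d^{-2},
$$
with equality for $\mathcal O=\{0\}$. Since $1\le j_k\le d-2$, both estimates follow. This completes the proof of Theorem~\ref{asymp}.

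\begin{remark}
{\rm The number $n_0(d)$ comes from a compactness argument, and we have no explicit bound for it. Theorems~\ref{false} and~\ref{true} together decide the equality $M(d,n)=d^n$ for all but finitely many $n$ in each degree. They leave open the pairs with $dn$ even and $2\le n<n_0(d)$. Theorem~\ref{false} does not contradict the weaker inequality $M(d,n)\ge2^n$, also conjectured in \cite{B}.}
\end{remark}

\end{document}
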